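\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}

\title{The KLS constant of a convex hypersurface is $O(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Kannan--Lov\'asz--Simonovits inequality from convex bodies to their boundaries. If $\sigma$ is the normalized surface measure of a convex body $K\subset\R^n$, $n\ge2$, then every Lipschitz function $f$ on $\partial K$ satisfies
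\[
  \Var_\sigma(f)\le C\cdot\norm{\Cov(\sigma)}_{\mathrm{op}}\int\abs{\nabla_{\partial K}f}^2\dd\sigma ,
\]
where the gradient is the intrinsic one and $C$ is an absolute constant. The corresponding Cheeger inequality also holds, and no assumption is made on the curvature. More generally, the curvature measure of codimension $m$ of an isotropic convex body has isoperimetric constant at most $Cm^{5/2}$ in every dimension. These results contain the recently established KLS theorem, which is an ingredient of the proof.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Kannan, Lov\'asz, and Simonovits \cite{KLS95} asked whether the most efficient way to cut a convex body in two is, up to an absolute factor, by a hyperplane. This paper answers the same question for the boundary of a convex body, equipped with its intrinsic metric.

For a probability measure $\mu$ on $\R^n$, let $\psi_\mu$ be the least constant such that
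\begin{equation}\label{eq:1.1}
  \inf_{a\in\R}\int\abs{f-a}\dd\mu\le\psi_\mu\int\abs{\nabla f}\dd\mu
\end{equation}
for all Lipschitz $f\in C^1(\R^n)$. When $\mu$ has a log-concave density, $1/\psi_\mu$ is its Cheeger constant, and \eqref{eq:1.1} extends to all Lipschitz $f$. Put $s(\mu)=\norm{\Cov(\mu)}_{\mathrm{op}}^{1/2}$. For a convex body $K$, let $\mu_K$ be the uniform probability measure on $K$ and write $s(K)=s(\mu_K)$. The \emph{KLS constant} $\psi_n$ is the supremum of $\psi_\mu/s(\mu)$ over log-concave probability densities on $\R^n$. It suffices to consider isotropic measures, for which $s(\mu)=1$.

The original estimate $\psi_n\le C\sqrt n$ of \cite{KLS95} was improved in a long series of works, including those of Eldan \cite{Eldan}, Lee and Vempala \cite{LV}, Chen \cite{Chen}, Klartag and Lehec \cite{KL}, and Klartag \cite{Klartag}. Letwin \cite{Letwin} reached $\psi_n\le C\log^{1/4}n$ through a sharp variance bound for quadratic forms. The dependence on the dimension was then removed by Bizeul, Klartag, and Lehec \cite{BKL}, by Song and Zhang \cite{SZ}, and by Balasubramanian and Kasiviswanathan \cite{BK}. A short proof was presented by E.~Milman \cite{Milman}. We call the statement $\sup_n\psi_n<\infty$ the \emph{KLS theorem}.

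These results concern log-concave measures on flat space. The normalized surface measure $\sigma_K$ of a convex body is singular, and it lives on a space whose curvature may be unbounded. Moreover, points of $\partial K$ that are close in $\R^n$ may be far apart along $\partial K$. The closest earlier work that we know of bounds the spectral gap of $\partial K$ by other quantities. Zhong and Yang \cite{ZY} give a lower bound in terms of the diameter, which loses a factor of order $n$ already for the sphere. Kolesnikov and Milman \cite{KM18} give lower bounds in terms of the mean curvature and the least principal curvature, which degenerate when $\partial K$ has flat parts. We determine the gap up to an absolute factor for every convex body.

\begin{theorem}\label{thm:1.1}
Let $n\ge2$, let $K\subset\R^n$ be a convex body, and let $\sigma=\sigma_K$. Every Lipschitz function $f:\partial K\to\R$ satisfies
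\begin{align}
  \inf_{a\in\R}\int\abs{f-a}\dd\sigma&\le C\cdot s(\sigma)\int\abs{\nabla_{\partial K}f}\dd\sigma,\label{eq:1.2}\\
  \Var_\sigma(f)&\le C\cdot s(\sigma)^2\int\abs{\nabla_{\partial K}f}^2\dd\sigma.\label{eq:1.3}
\end{align}
Each inequality is attained, up to an absolute factor, by a nonconstant linear function. Furthermore, $c\cdot s(K)\le s(\sigma)\le C\cdot s(K)$.
\end{theorem}

By the coarea formula, hyperplane sections therefore solve the Cheeger problem on $\partial K$ up to an absolute factor. Also, the first nonzero Laplace--Beltrami eigenvalue of $\partial K$ is comparable to $s(K)^{-2}$, and hence to the first nonzero Neumann eigenvalue of $K$.

Theorem~\ref{thm:1.1} contains the KLS theorem, and in particular Letwin's bound. Indeed, take $K=Q\times[0,\varepsilon]$ and a function independent of the last coordinate, and let $\varepsilon\downarrow0$. This gives $\psi_{\mu_Q}\le Cs(Q)$ for every convex body $Q$. The log-concave case follows from the usual approximation by marginals of convex bodies, with the extra coordinates scaled down.

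We deduce Theorem~\ref{thm:1.1} from a result in arbitrary codimension. Let $p_K$ be the nearest-point projection onto $K$. The \emph{curvature measures} $\Phi_k(K,\cdot)$ are defined by the local Steiner formula
\[
  \vol_n\{y:\abs{y-p_K(y)}\le r,\ p_K(y)\in B\}
  =\sum_{m=0}^n\vol_m(B_2^m)\,r^m\,\Phi_{n-m}(K,B);
\]
see \cite[Section~4.2]{Schneider}. Let $\sigma_{K,m}$ be the probability measure proportional to $\Phi_{n-m}(K,\cdot)$. Then $\sigma_{K,0}=\mu_K$ and $\sigma_{K,1}=\sigma_K$. For smooth $K$, the measure $\sigma_{K,2}$ is surface measure weighted by mean curvature. For a polytope $P$,
\begin{equation}\label{eq:1.4}
  \Phi_k(P,\cdot)=\sum_{\dim F=k}\gamma(F)\,\mc H^k|_F ,
\end{equation}
where $\gamma(F)$ is the external angle of the face $F$.

\begin{theorem}\label{thm:1.2}
Let $1\le m\le n-1$. Every convex body $K\subset\R^n$ satisfies
\[
  \psi_{\sigma_{K,m}}\le C\cdot m^{5/2}\,s(K).
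\]
If $K=P$ is a polytope, then every Lipschitz function $f$ on the union of its $(n-m)$-dimensional faces satisfies
\begin{equation}\label{eq:1.5}
  \inf_{a\in\R}\int\abs{f-a}\dd\sigma_{P,m}\le C\cdot m^{5/2}\,s(P)\int\abs{\nabla_Ff}\dd\sigma_{P,m},
\end{equation}
where $\nabla_Ff$ is the gradient along the face containing the point.
\end{theorem}

A power of $m$ is necessary in \eqref{eq:1.5}. The isotropic regular simplex in $\R^n$ has edges of length $\ell=\sqrt{2(n+1)(n+2)}$. Take $m=n-1$ and let $f$ be the distance to the nearest vertex. Then $\abs{\nabla_Ff}=1$ and the left-hand side equals $\ell/8\ge m/6$. Thus the best exponent lies between $1$ and $5/2$, and we do not determine it. We also do not improve the numerical constant for log-concave measures, where the conjectured sharp Poincar\'e constant is $5$ \cite{Milman}. The KLS theorem is used in our proof, and the improvement is in the class of measures covered.

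We first explain how Theorem~\ref{thm:1.2} yields Theorem~\ref{thm:1.1}.

\begin{proof}[Proof of Theorem~\ref{thm:1.1}]
The case $m=1$ of \eqref{eq:1.5} passes to all convex bodies by Lemma~\ref{lem:a3}. Thus
\begin{equation}\label{eq:1.6}
  \inf_{a}\int\abs{f-a}\dd\sigma\le Cs(K)\int\abs{\nabla_{\partial K}f}\dd\sigma .
\end{equation}
Let $a$ be a median of $f$ and apply \eqref{eq:1.6} to $(f-a)\abs{f-a}$, which has median zero. Cauchy--Schwarz gives
\begin{equation}\label{eq:1.7}
  \Var_\sigma(f)\le\int(f-a)^2\dd\sigma\le 4C^2s(K)^2\int\abs{\nabla_{\partial K}f}^2\dd\sigma .
\end{equation}
If $\theta$ is a unit top eigenvector of $\Cov(\sigma)$, then $\inner{\cdot}{\theta}$ has variance $s(\sigma)^2$ and gradient of length at most one. Hence $s(\sigma)\le 2Cs(K)$. If instead $\theta$ is a unit top eigenvector of $\Cov(\mu_K)$, then Lemma~\ref{lem:a2} gives
\[
  s(\sigma)\ge\inf_a\int\abs{\inner{x}{\theta}-a}\dd\sigma(x)\ge s(K)/128 .
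\]
So $s(\sigma)$ and $s(K)$ are comparable, and \eqref{eq:1.2} and \eqref{eq:1.3} follow from \eqref{eq:1.6} and \eqref{eq:1.7}. These two linear functions also show that the inequalities are attained up to an absolute factor.
\end{proof}

\subsection{Notation}

The letters $c,C$ stand for positive absolute constants, not necessarily the same at each occurrence. Convex bodies, including polytopes, have nonempty interior. We write $\mc H^k$ for Hausdorff measure, and $\dd\gamma$ for integration against the standard Gaussian measure of the space at hand.

For a face $F$ of a polytope $P$, let $L_F$ be the linear subspace parallel to $F$, and let $N(F)\subseteq L_F^\perp$ be the outer normal cone. The external angle $\gamma(F)$ is the Gaussian measure of $N(F)$ in $L_F^\perp$. The normal cone at a point $x\in P$ is $N(x)=N(F)$, where $F$ is the face containing $x$ in its relative interior.

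For an $n\times m$ matrix $U=(u_1,\ldots,u_m)$ of rank $m$, let $E$ be the span of its columns and let $\pi_U$ be the orthogonal projection onto $E^\perp$. We set
\[
  P_U=\pi_UP,\qquad w(U)=\det(U^TU)^{1/2}\,\vol_{n-m}(P_U).
\]

\section{Proof of Theorem~\ref{thm:1.2}}\label{sec:2}

By Lemma~\ref{lem:a3}, it suffices to prove \eqref{eq:1.5}. Fix $P$, $m$, and $f$, and put
\[
  k=n-m,\qquad I=\int\abs{\nabla_Ff}\dd\sigma_{P,m}.
\]
We cover the $k$-dimensional faces of $P$ by random sheets, each of which projects bijectively onto a convex body $P_U$. The KLS theorem makes $f$ nearly constant on each sheet. Sheets over the same projection have a common boundary, so their constants nearly agree. We then compare different projections by changing one column of $U$ at a time.

\subsection{Lifting a projection}

The sheets below are the coherent sections of Billera and Sturmfels \cite{BS}. Let $\mc G=\{\pm e_1,\ldots,\pm e_m\}\subset\R^m$. For each $k$-face $F$, put
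\[
  A_F=U^T|_{L_F^\perp}:L_F^\perp\longrightarrow\R^m .
\]
Call $U$ \emph{generic} if
\begin{itemize}
\item[(G1)] $A_F$ is invertible for every $k$-face $F$, and
\item[(G2)] $\mc G\cap U^T(L_{F'}^\perp)=\emptyset$ for every face $F'$ with $\dim F'>k$.
\end{itemize}
A standard Gaussian matrix $U$ is almost surely generic. Indeed, $A_F$ is a square Gaussian matrix, while $U^T(L_{F'}^\perp)$ is a proper subspace of $\R^m$ with a rotation invariant law.

\begin{lemma}\label{lem:2.1}
Let $U$ be generic and $g\in\mc G$. For every $y\in P_U$ there is a unique point $x=x_g(y)\in P$ such that
\[
  \pi_Ux=y\qquad\text{and}\qquad g\in U^TN(x).
\]
The map $x_g$ is Lipschitz. Its image is a union of faces of dimension at most $k$, and a $k$-face $F$ lies in the image exactly when $A_F^{-1}g\in N(F)$. On the relative boundary of $P_U$, the map $x_g$ does not depend on $g$.
\end{lemma}

\begin{proof}
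If $F$ is a $k$-face and $Ut\in L_F$, then $t$ is orthogonal to the range of $A_F$, so $t=0$ by (G1). Thus $\pi_U$ is injective on every face of dimension at most $k$. In particular, a convex subset of a fiber of $\pi_U$ that is covered by such faces is finite, and so has at most one point.

Let $S=\{x\in P:g\in U^TN(x)\}$. If a relative interior point of a face belongs to $S$, then the whole face does, and by (G2) that face has dimension at most $k$. So $S$ is a union of faces of dimension at most $k$, and its $k$-faces are as stated. By Farkas' lemma, $x\in S$ if and only if $\inner{g}{t}\le0$ whenever $x+Ut\in P$. Hence the intersection of $S$ with $P\cap\pi_U^{-1}(y)$ is the set of maximizers of an affine function on this fiber. It is nonempty and convex, so it is a single point.

We have shown that $\pi_U:S\to P_U$ is a continuous bijection of compact sets. Its inverse $x_g$ is continuous and piecewise affine on the convex set $P_U$, and is therefore Lipschitz.

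Finally, let $y$ be a boundary point of $P_U$, with an outer normal $\nu\in E^\perp\setminus\{0\}$. Let $x\in P$ project to $y$, and let $F'$ be the face containing $x$ in its relative interior. Then $\nu\in N(F')$ and $U^T\nu=0$. If $\dim F'\ge k$, then $\nu\in\ker A_F$ for any $k$-face $F\subseteq F'$, contrary to (G1). So the entire fiber $P\cap\pi_U^{-1}(y)$ is covered by faces of dimension less than $k$, and it is a single point.
\end{proof}

We record a formula that will be used twice. For generic $U$, the space $L_F^\perp\cap\{u_1,\ldots,u_{m-1}\}^\perp$ is a line. Choose a unit vector $\nu_F$ on it, depending only on $u_1,\ldots,u_{m-1}$. Let $J_F$ be the volume of the parallelepiped spanned by the projections of $u_1,\ldots,u_{m-1}$ onto $L_F^\perp$, with $J_F=1$ when $m=1$. Then
\begin{equation}\label{eq:2.1}
  A_F^{-1}e_m=\frac{\nu_F}{\inner{u_m}{\nu_F}},\qquad
  \abs{\det A_F}=J_F\,\abs{\inner{u_m}{\nu_F}} .
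\end{equation}

From now on, $U$ is random with law
\[
  Z^{-1}w(U)\dd\gamma(U),\qquad Z=\int w\dd\gamma .
\]
Given $U$, let $Y$ be uniformly distributed in $P_U$, and put $X_g=x_g(Y)$. The first assertion of the next lemma is a local form of Kubota's formula; compare \cite{Schneider}.

\begin{lemma}\label{lem:2.2}
For every $g\in\mc G$, the law of $X_g$ is $\sigma_{P,m}$, and
\[
  \E\abs{\nabla(f\circ x_g)(Y)}\le3\sqrt m\,I .
\]
\end{lemma}

\begin{proof}
Let $b_1,\ldots,b_k$ be an orthonormal basis of $L_F$. Computing $\abs{\det(b_1,\ldots,b_k,u_1,\ldots,u_m)}$ in two ways shows that the Jacobian of $\pi_U|_{L_F}$ equals $\abs{\det A_F}/\det(U^TU)^{1/2}$. By Lemma~\ref{lem:2.1}, the joint law of $(U,X_g)$ is therefore
\begin{equation}\label{eq:2.2}
  \frac1Z\sum_{\dim F=k}\mathbf 1_{\{A_F^{-1}g\in N(F)\}}\,\abs{\det A_F}\dd\gamma(U)\dd\mc H^k|_F(x).
\end{equation}

Write $\E_\gamma$ for expectation when $U$ is standard Gaussian. Let $z$ be an independent standard Gaussian vector in $\R^m$, and set $D_m=\E_\gamma\abs{\det A_F}$, which depends only on $m$. Replacing $A_F$ by $A_FO$, for an orthogonal map $O$ of $L_F^\perp$, preserves its Gaussian law and the values of $\abs{\det A_F}$ and $\abs{A_F^{-1}z}$. Averaging over $O$ gives
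\begin{align}
  \E_\gamma\bigl[\mathbf 1_{\{A_F^{-1}g\in N(F)\}}\abs{\det A_F}\bigr]&=\gamma(F)D_m,\label{eq:2.3}\\
  \E_\gamma\bigl[\mathbf 1_{\{A_F^{-1}g\in N(F)\}}\abs{\det A_F}\,\abs{A_F^{-1}z}\bigr]
  &=\gamma(F)\,\E_\gamma\bigl[\abs{\det A_F}\,\abs{A_F^{-1}z}\bigr].\label{eq:2.4}
\end{align}
By \eqref{eq:1.4}, \eqref{eq:2.2}, and \eqref{eq:2.3}, the law of $X_g$ is $Z^{-1}D_m\Phi_k(P,\cdot)=\sigma_{P,m}$. Next, rotation invariance in $\R^m$ and \eqref{eq:2.1} yield
\begin{equation}\label{eq:2.5}
  \E_\gamma\bigl[\abs{\det A_F}\,\abs{A_F^{-1}z}\bigr]
  =\E\abs{z}\cdot\E_\gamma J_F
  =\E\abs z\cdot\sqrt{\pi/2}\,D_m\le\sqrt{\pi m/2}\,D_m .
\end{equation}

Suppose that the $k$-face $F$ lies in the image of $x_g$. Let $x$ be a relative interior point of $F$ at which $f|_F$ is differentiable, and let $\xi\in E^\perp$ be the gradient of $f\circ x_g$ at $\pi_Ux$. For $v\in L_F$, the chain rule gives
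\[
  \inner{\nabla_Ff(x)}{v}=\inner{\xi}{\pi_Uv}=\inner{\xi}{v}.
\]
Thus $\xi-\nabla_Ff(x)\in L_F^\perp$. Since $U^T\xi=0$, it follows that
\[
  \xi=\nabla_Ff(x)-A_F^{-1}U^T\nabla_Ff(x).
\]
Fix $x$. Because $\nabla_Ff(x)\in L_F$, under the Gaussian law the vector $U^T\nabla_Ff(x)$ is independent of $A_F$ and is distributed as $\abs{\nabla_Ff(x)}\,z$. Integrating $\abs\xi$ against \eqref{eq:2.2} and using \eqref{eq:2.3}--\eqref{eq:2.5}, we obtain
\[
  \E\abs{\nabla(f\circ x_g)(Y)}\le\bigl(1+\sqrt{\pi m/2}\bigr)I\le3\sqrt m\,I .\qedhere
\]
\end{proof}

\subsection{The argument over one projection}

We need two inequalities on a convex body. The first is the KLS theorem.

\begin{theorem}[\cite{BKL,SZ,BK,Milman}]\label{thm:2.3}
For every convex body $Q\subset\R^k$ and every Lipschitz function $v:Q\to\R$,
\[
  \int\Bigl|v-\int v\dd\mu_Q\Bigr|\dd\mu_Q\le Cs(Q)\int\abs{\nabla v}\dd\mu_Q .
\]
\end{theorem}

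To obtain this form, combine the bound $C_P(\mu_Q)\le161\,s(Q)^2$ on the Poincar\'e constant \cite[Theorem~1]{Milman} with the Buser-type inequality $\psi_\mu^2\le\pi C_P(\mu)$ for log-concave $\mu$ \cite{DM}. Replacing the median by the mean costs a factor of two.

The second inequality concerns functions vanishing on the boundary. It is standard, and closely related inequalities are used in \cite{KM14}.

\begin{lemma}\label{lem:2.4}
If $Q\subset\R^k$ is a convex body and $v:Q\to\R$ is Lipschitz and vanishes on $\partial Q$, then
\[
  \int\abs v\dd\mu_Q\le\sqrt3\,s(Q)\int\abs{\nabla v}\dd\mu_Q .
\]
\end{lemma}

\begin{proof}
We may assume that $Q$ is centered. An isotropic convex body in $\R^k$ lies in the ball of radius $\sqrt{k(k+2)}$ \cite[Theorem~4.1]{KLS95}. Hence $\abs y\le\sqrt3\,k\,s(Q)$ on $Q$. The divergence theorem gives $k\int_Q\abs v\dd y=-\int_Q\inner{y}{\nabla\abs v}\dd y$, and the claim follows.
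\end{proof}

Define
\[
  h_g(U)=\E[f(X_g)\mid U],\qquad h(U)=\frac1{2m}\sum_{g\in\mc G}h_g(U).
\]
Permuting the columns of $U$ leaves $P_U$ unchanged and permutes the maps $x_g$. Thus $h$ is a bounded symmetric function of $u_1,\ldots,u_m$.

\begin{lemma}\label{lem:2.5}
One has
\[
  \delta:=\max_{g\in\mc G}\E\abs{f(X_g)-h(U)}\le Cm^{3/2}s(P)\,I .
\]
\end{lemma}

\begin{proof}
Put $I_g(U)=\E\bigl[\abs{\nabla(f\circ x_g)(Y)}\bigm|U\bigr]$. Theorem~\ref{thm:2.3}, applied in $P_U$, gives
\[
  \E\bigl[\abs{f(X_g)-h_g(U)}\bigm|U\bigr]\le Cs(P_U)\,I_g(U).
\]
By Lemma~\ref{lem:2.1}, the function $f\circ x_g-f\circ x_{g'}$ vanishes on the boundary of $P_U$. So Lemma~\ref{lem:2.4} gives
\[
  \abs{h_g(U)-h_{g'}(U)}\le\sqrt3\,s(P_U)\bigl(I_g(U)+I_{g'}(U)\bigr).
\]
Average the second estimate over $g'\in\mc G$ and add it to the first. By Lemma~\ref{lem:a1}, $s(P_U)\le Cm\,s(P)$ for every $U$. By Lemma~\ref{lem:2.2}, $\E I_g(U)\le3\sqrt m\,I$ for every $g$. Taking expectations proves the lemma.
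\end{proof}

\subsection{Changing the projection and the Alexandrov--Fenchel argument}

It remains to show that $h$ is nearly constant. Write $\check U=(u_1,\ldots,u_{m-1})$, and let $U'$ be a conditionally independent copy of $U$ given $\check U$. Thus $U'$ is obtained by resampling the last column.

\begin{lemma}\label{lem:2.6}
One has $\E\abs{h(U)-h(U')}\le8\delta$.
\end{lemma}

\begin{proof}
Let $X=X_{\epsilon e_m}$, where $\epsilon$ is an independent uniform sign. Then $\E\abs{f(X)-h(U)}\le\delta$. By \eqref{eq:2.1} and \eqref{eq:2.2}, the joint law of $(U,X)$ is
\[
  \frac1{2Z}\sum_{\dim F=k}\bigl(\mathbf 1_{\{\nu_F\in N(F)\}}+\mathbf 1_{\{-\nu_F\in N(F)\}}\bigr)
  J_F\,\abs{\inner{u_m}{\nu_F}}\dd\gamma(U)\dd\mc H^k|_F(x).
\]
Both $\nu_F$ and $J_F$ depend only on $\check U$. Hence, given $\check U$ and $X=x\in F$, the column $u_m$ has density
\[
  p_x(u)=\sqrt{\pi/2}\,\abs{\inner{u}{\nu_F}}
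\]
with respect to the standard Gaussian measure on $\R^n$.

Any two of these densities have a definite overlap. Indeed, $\gamma\{p_x\le t\}\le2t/\pi$, so
\[
  \int\min(p_x,p_{x'})\dd\gamma\ge\int_0^{\pi/4}\Bigl(1-\frac{4t}\pi\Bigr)\dd t=\frac\pi8 .
\]
Integrating the triangle inequality against $\min(p_x,p_{x'})\dd\gamma$ gives
\[
  \frac\pi8\abs{f(x)-f(x')}\le\int\abs{f(x)-h(\check U,u)}\,p_x(u)\dd\gamma(u)
  +\int\abs{f(x')-h(\check U,u)}\,p_{x'}(u)\dd\gamma(u).
\]
Let $(U',X')$ be a conditionally independent copy of $(U,X)$ given $\check U$. Substituting $x=X$ and $x'=X'$ and taking expectations, we find $\E\abs{f(X)-f(X')}\le16\delta/\pi$. Therefore
\[
  \E\abs{h(U)-h(U')}\le2\delta+16\delta/\pi\le8\delta .\qedhere
\]
\end{proof}

When $m=1$, the matrices $U$ and $U'$ are independent, and Lemma~\ref{lem:2.6} already shows that $h$ is nearly constant. For larger $m$ we need a mixing estimate. The following lemma adapts the spectral gap bound for the down-up walk due to Kaufman and Oppenheim \cite{KO} and to Anari, Liu, Oveis Gharan, and Vinzant \cite{ALOV}. The required local input is the Alexandrov--Fenchel inequality \cite[Theorem~7.3.1]{Schneider}, which states that compact convex sets in $\R^n$ satisfy
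\[
  V(K_1,K_1,K_3,\ldots,K_n)\,V(K_2,K_2,K_3,\ldots,K_n)\le V(K_1,K_2,K_3,\ldots,K_n)^2 .
\]

\begin{lemma}\label{lem:2.7}
Every bounded measurable function $H$ that is symmetric in the columns of $U$ satisfies
\[
  \inf_{a\in\R}\E\abs{H(U)-a}\le m\cdot\E\abs{H(U)-H(U')} .
\]
\end{lemma}

\begin{proof}
Write $S_u=[-u,u]$. By the projection formula for mixed volumes \cite[Theorem~5.3.1]{Schneider}, $w(U)$ is a constant multiple of $V(P[k],S_{u_1},\ldots,S_{u_m})$, where $P[k]$ denotes $k$ copies of $P$. For a bounded measurable $\phi\ge0$ on $\R^n$, let $Z_\phi$ be the zonoid with support function $\xi\mapsto\int\abs{\inner u\xi}\phi(u)\dd\gamma(u)$.

Fix $1\le j\le m-1$ and condition on $u_1,\ldots,u_{j-1}$, writing $\E'$ for the conditional expectation. Put
\[
  B(\phi,\phi')=V\bigl(P[k],S_{u_1},\ldots,S_{u_{j-1}},Z_\phi,Z_{\phi'},Z_1[m-j-1]\bigr).
\]
A mixed volume is the integral of the support function of any one argument against the mixed area measure of the others. Fubini's theorem therefore gives
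\[
  \E'[\phi(u_j)\phi'(u_{j+1})]=B(\phi,\phi')/B(1,1).
\]
The Alexandrov--Fenchel inequality says that $B(\phi,\phi)B(1,1)\le B(\phi,1)^2$, that is,
\begin{equation}\label{eq:2.6}
  \E'[\phi(u_j)\phi(u_{j+1})]\le\bigl(\E'\phi(u_j)\bigr)^2 .
\end{equation}
Adding a constant to $\phi$ changes both sides by the same amount. So \eqref{eq:2.6} holds for every bounded measurable $\phi$.

Let $H_j=\E[H\mid u_1,\ldots,u_j]$ and $d_j=H_j-H_{j-1}$. Under the same conditioning, $d_j=\phi(u_j)$ for a bounded function $\phi$ of mean zero. Both the conditional law and the function $d_j+d_{j+1}=H_{j+1}-H_{j-1}$ are symmetric in $(u_j,u_{j+1})$. By Cauchy--Schwarz and \eqref{eq:2.6},
\[
  2\E'd_j^2=\E'\bigl[(d_j+d_{j+1})(\phi(u_j)+\phi(u_{j+1}))\bigr]
  \le\bigl(\E'd_j^2+\E'd_{j+1}^2\bigr)^{1/2}\bigl(2\E'd_j^2\bigr)^{1/2}.
\]
It follows that $\E d_j^2\le\E d_{j+1}^2$. Consequently,
\[
  \Var(H)=\sum_{j=1}^m\E d_j^2\le m\,\E d_m^2=\frac m2\,\E\bigl(H(U)-H(U')\bigr)^2 .
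\]

Apply this to the symmetric function $\mathbf 1_{\{H>t\}}$, and write $q(t)$ for its mean. We get
\[
  \min\{q(t),1-q(t)\}\le2q(t)(1-q(t))\le m\,\E\bigl|\mathbf 1_{\{H(U)>t\}}-\mathbf 1_{\{H(U')>t\}}\bigr| .
\]
Integrating over $t\in\R$ proves the lemma, with $a$ a median of $H(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1.2}]
Fix $g\in\mc G$. By Lemma~\ref{lem:2.2}, the law of $X_g$ is $\sigma_{P,m}$. Lemmas~\ref{lem:2.5}, \ref{lem:2.6}, and \ref{lem:2.7} give
\[
  \inf_a\int\abs{f-a}\dd\sigma_{P,m}
  \le\E\abs{f(X_g)-h(U)}+\inf_a\E\abs{h(U)-a}
  \le(1+8m)\delta\le Cm^{5/2}s(P)\,I .
\]
This is \eqref{eq:1.5}. The statement for general convex bodies follows from Lemma~\ref{lem:a3}.
\end{proof}

\appendix

\section{Covariance estimates and approximation}

We use the standard fact that a log-concave probability density $p$ on $\R$ with standard deviation $\tau$ satisfies
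\begin{equation}\label{eq:a1}
  \frac1{\sqrt{12}\,\tau}\le\sup p\le\frac1\tau ;
\end{equation}
see \cite{Fradelizi}.

\begin{lemma}\label{lem:a1}
Let $K\subset\R^n$ be a convex body, let $E$ be a subspace of dimension $1\le m\le n-1$, and let $Q$ be the orthogonal projection of $K$ onto $E^\perp$. Then $s(Q)\le Cm\,s(K)$.
\end{lemma}

\begin{proof}
Fix a unit vector $\theta\in E^\perp$, and let $\tau$ be the standard deviation of $\inner\cdot\theta$ under $\mu_Q$. By the Brunn--Minkowski inequality, $\phi(y)=\vol_m(K\cap(y+E))^{1/m}$ is concave on $Q$. Set
\[
  Q_t=\{y\in Q:\inner y\theta=t\},\qquad \alpha(t)=\vol(Q_t),\qquad\beta(t)=\int_{Q_t}\phi^m .
\]
Here volume is $(n-m-1)$-dimensional, and is counting measure if $m=n-1$. The functions $\alpha$ and $\beta$ are log-concave. They are proportional to the densities of $\inner\cdot\theta$ under $\mu_Q$ and $\mu_K$, respectively. Translate $K$ so that $\beta$ is maximal at $0$.

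Let $\ell$ be the length of the interval $\{\alpha\ge e^{-1}\max\alpha\}$. Log-concavity gives $\int\alpha\le(1+e^{-1})\,\ell\max\alpha$, so $\ell\ge\tau/2$ by \eqref{eq:a1}. We may thus choose $L$ with
\[
  \abs L\ge\tau/4,\qquad\alpha(L)\ge e^{-1}\max\alpha .
\]
Let $0<\lambda\le1/(2m)$ and $r>0$, and put $D_r=\{y\in Q_0:\phi(y)\ge r\}$. Since $\phi$ is concave and nonnegative,
\[
  (1-\lambda)D_r+\lambda Q_L\subseteq\{y\in Q_{\lambda L}:\phi(y)\ge(1-\lambda)r\}.
\]
By Brunn--Minkowski, the left-hand side has volume at least $\vol(D_r)^{1-\lambda}\alpha(L)^\lambda\ge e^{-\lambda}\vol(D_r)$. Integrating against $mr^{m-1}\dd r$, we obtain
\[
  \beta(\lambda L)\ge(1-\lambda)^me^{-\lambda}\beta(0)\ge\beta(0)/4 .
\]
Hence $\int\beta\ge\beta(0)\,\tau/(32m)$. By \eqref{eq:a1}, the standard deviation of $\inner\cdot\theta$ under $\mu_K$ is at least $\tau/(32\sqrt{12}\,m)$.
\end{proof}

\begin{lemma}\label{lem:a2}
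Let $n\ge2$, let $K\subset\R^n$ be a convex body, and let $\theta$ be a unit vector. If $\tau$ is the standard deviation of $\inner\cdot\theta$ under $\mu_K$, then for every $a\in\R$,
\[
  \int\abs{\inner x\theta-a}\dd\sigma_K(x)\ge\tau/128 .
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $K$, so we may take $K=P$ to be a polytope. Denote the left-hand side by $b$. We use Lemmas~\ref{lem:2.1} and \ref{lem:2.2} with $m=1$. In this case $x_1(y)$ and $x_{-1}(y)$ are the endpoints of the chord $P\cap\pi_U^{-1}(y)$. Since $X_1$ and $X_{-1}$ both have law $\sigma_P$, we can fix a generic $U$ for which
\[
  \abs{\inner{x_1(y)}\theta-a}+\abs{\inner{x_{-1}(y)}\theta-a}
\]
has mean at most $2b$ over $P_U$. By Markov's inequality, this sum is at most $4b$ on a set $D\subseteq P_U$ with $\mu_{P_U}(D)\ge1/2$. All chords over $D$ lie in the slab $\{\abs{\inner x\theta-a}\le4b\}$.

Let $\ell(y)$ be the length of the chord over $y$, and let $\bar\ell$ be its mean. Since $\ell$ is concave, $q(t)=\mu_{P_U}\{\ell>t\}$ is log-concave, and $q(0)=1$. If $q(t_0)\le3/4$, then $q(t)\le(3/4)^{t/t_0}$ for $t\ge t_0$, and so
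\[
  \bar\ell=\int_0^\infty q(t)\dd t\le t_0+\frac{3t_0}{4\log(4/3)}<4t_0 .
\]
Thus $q(\bar\ell/4)>3/4$, which gives $\int_D\ell\dd\mu_{P_U}\ge\bar\ell/16$. The slab therefore has $\mu_P$-measure at least $1/16$. By \eqref{eq:a1}, its measure is at most $8b/\tau$.
\end{proof}

\begin{lemma}\label{lem:a3}
If \eqref{eq:1.5} holds for all polytopes, then the first assertion of Theorem~\ref{thm:1.2} and the inequality \eqref{eq:1.6} hold for all convex bodies.
\end{lemma}

\begin{proof}
Choose polytopes $P_j\to K$ in the Hausdorff metric. Then $s(P_j)\to s(K)$, and $\sigma_{P_j,m}\to\sigma_{K,m}$ weakly \cite[Section~4.2]{Schneider}. For $f\in C^1(\R^n)$, apply \eqref{eq:1.5} with a median $a_j$ of $f$ under $\sigma_{P_j,m}$, and use $\abs{\nabla_Ff}\le\abs{\nabla f}$. The numbers $a_j$ are bounded. Passing to the limit along a subsequence proves the first assertion of Theorem~\ref{thm:1.2}.

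For \eqref{eq:1.6}, assume that $0$ is an interior point of $K$ and of every $P_j$, and let $\norm\cdot_K$ be the gauge of $K$. Extend a Lipschitz function $f$ on $\partial K$ by $\widetilde f(x)=f(x/\norm x_K)$. This extension is locally Lipschitz on $\R^n\setminus\{0\}$ and homogeneous of degree zero. Hence it is differentiable at every point of almost every open ray from the origin. For bounded measurable $v$, polar coordinates give
\begin{equation}\label{eq:a2}
  \int_{\partial K}v\dd\mc H^{n-1}
  =\int_{S^{n-1}}v\Bigl(\frac\omega{\norm\omega_K}\Bigr)\frac{\bigl|\nabla\norm\omega_K\bigr|}{\norm\omega_K^n}\dd\mc H^{n-1}(\omega).
\end{equation}
Moreover, $\nabla_{\partial K}\widetilde f$ is almost everywhere the component of $\nabla\widetilde f$ orthogonal to $\nabla\norm\cdot_K$. Both statements also hold with $P_j$ in place of $K$.

The gauges of $P_j$ converge uniformly on $S^{n-1}$ to that of $K$. By convexity, their gradients are uniformly bounded and converge at almost every $\omega$. Apply \eqref{eq:1.5}, with $m=1$, to the restriction of $\widetilde f$ to $\partial P_j$, and express both sides by \eqref{eq:a2}. Along a subsequence on which the medians converge, dominated convergence gives \eqref{eq:1.6}.
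\end{proof}

\end{document}
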